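\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}[1]{\noindent{\it #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }

\begin{document}

\title{Why Instantaneous Lyapunov Exponents Can Be Prescribed Almost at Will by the Choice of State-Space Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoover and Hoover showed by computation that a constant-volume change of scale alters the local Lyapunov exponents of a thermostated oscillator. We determine how far a change of coordinates can alter them, for every smooth flow and every bounded ergodic motion other than a fixed point or a closed orbit. Choose any target functions for the local Gram-Schmidt and covariant exponents, with the correct time averages and with a common target for the first exponent of each kind. There are smooth coordinates in which all these exponents, computed with the ordinary Euclidean length, are as close to their targets as desired, in mean square or in any other finite moment. We also find exactly which targets survive when the transformation must preserve volume and must leave every trajectory, with its time derivatives, almost unchanged. Only two more restrictions appear: the sum of the Gram-Schmidt exponents and the exponent along the flow are kept. For Hamiltonian flows and canonical transformations, pairing and the time averages are the only restrictions on the Gram-Schmidt exponents.
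\end{abstract}

\maketitle

\section{Prescribing Local Gram-Schmidt/Covariant Exponents}

Local Lyapunov exponents are often used to say where a chaotic motion is most unstable and how strongly its instability fluctuates. Their values are known to depend on the coordinates. One might still hope that their broad features belong to the motion itself: a minimum variance, the shape of a distribution, or the location of the most unstable region. We prove that none of these does.

Recall that the largest local exponent is the logarithmic growth rate of the distance from a reference trajectory to an infinitesimally close satellite. Hoover and Hoover\cite{HH} studied it for the oscillator
\begin{equation}
\dot q = p \ ; \quad \dot p = -q-\zeta p \ ; \quad \dot\zeta = p^2-1-\epsilon\tanh q \ .
\label{osc}
\end{equation}
They compared the coordinates $(q,p,\zeta)$ with $(sq,p/s,\zeta)$ for $s=2$ and found different local exponents. Here we replace this oscillator by a general flow, and the scaling by a general change of coordinates.

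\head{The exponents.}
Let $\dot x=F(x)$ be a smooth ($C^\infty$) system in $\R^n$, with flow $\phi^t$. Let $\mu$ be an ergodic invariant probability measure with compact support. We assume that $\mu$ is {\it aperiodic}, meaning that it is not carried by a fixed point or a closed orbit. Fix any bounded open neighborhood $U$ of the support. Only $U$ matters, so we may suppose that $F$ vanishes far away. Brackets $\langle\ \rangle$ denote $\mu$-averages, which equal time averages. A dot denotes the derivative along the flow, $\dot u=F\cdot\nabla u$. We fix $1\le b<\infty$ and use the $L^b(\mu)$ norm $\|f\|=\langle|f|^b\rangle^{1/b}$.

Oseledets' theorem\cite{Os} provides global exponents $\lambda_1>\dots>\lambda_r$ and, at almost every point, a measurable invariant splitting
$$
\R^n=E_1(x)\oplus\dots\oplus E_r(x)\ ,\qquad \dim E_j=d_j\ .
$$
The nonzero vectors of $E_j$ are those with growth rate $\lambda_j$ as $t\to\pm\infty$. The velocity $F$ is nonzero almost everywhere. By recurrence it has growth rate zero, so it lies in a space $E_m$ with $\lambda_m=0$.

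For a set $I$ of indices let $E_I=\bigoplus_{j\in I}E_j$. Let $\omega$ be the wedge product of a basis of $E_I(x)$, and let $\omega(t)=D\phi^t\omega$. Matrices act on a wedge product factor by factor, and $|\omega|$ is the Euclidean volume spanned by the factors. The local growth rate of this volume is the bounded function
$$
\Lambda_I(x)=\frac{d}{dt}\ln|\omega(t)|\,\Big|_{t=0}={\rm tr}\,(P_I\,DF)\ ,\qquad
\langle\Lambda_I\rangle=\sum_{j\in I}d_j\lambda_j\ ,
$$
where $P_I$ projects orthogonally onto $E_I$. The local {\it covariant} exponents $c_j$ and the local {\it Gram-Schmidt} exponents $g_j$ are defined by
$$
c_j=\Lambda_{\{j\}}\ ;\qquad G_k=\Lambda_{\{1,\dots,k\}}=g_1+\dots+g_k\ .
$$
For a simple spectrum these are the usual quantities.\cite{Posch} A degenerate group of exponents is represented by its sum, which does not depend on a choice of basis. Always $c_1=g_1$ and $G_r=\nabla\cdot F$.

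A {\it coordinate change} is a smooth diffeomorphism $h$ of $\R^n$ equal to the identity outside a compact subset of $U$. It is {\it constant-volume} if $\det Dh\equiv1$. An observer who uses the coordinates $h(x)$, with their Euclidean length, assigns to the state $x$ the rate
\begin{equation}
\Lambda_I^h(x)=\Lambda_I(x)+\frac{d}{dt}\ln\frac{|Dh(\phi^tx)\,\omega(t)|}{|\omega(t)|}\,\Big|_{t=0}\ ,
\label{law}
\end{equation}
and corresponding exponents $c_j^h$ and $g_j^h$. The logarithm in (\ref{law}) is bounded, so the averages do not change.

\head{Earlier work.}
Coordinate dependence has been exhibited for pendulums, for the harmonic oscillator, and for (\ref{osc}).\cite{HHP,BPDH,HH} The transformation law (\ref{law}) for covariant vectors is given by Yang and Radons\cite{YR} and by Posch.\cite{Posch} It converts the exponents once $h$ is given. It does not say which exponents can occur.

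The closest results on that question change the Riemannian {\it metric}, as with the Lyapunov norms of Pesin theory.\cite{BP} For maps, Bochi\cite{Bochi} constructs metrics in which the one-step expansion rates are close to the global exponents outside a set of small measure; see also Kawan.\cite{Kawan} For simple dominated splittings, Bochi, Katok, and Rodriguez Hertz\cite{BKR} make the covariant rates close to constants in $L^1$.

A metric can be chosen freely at each point. The metric $Dh^TDh$ of a coordinate system must be flat. In Theorem 1, for example, the $n$ components of $h$, already constrained by $\det Dh=1$, have to control as many as $2n-3$ independent functions. Theorems that prescribe a derivative outside a small set\cite{Alberti,GGH} are not enough for this. Equation (\ref{law}) involves second derivatives of $h$, and a small set can dominate a variance.

\head{The results.}
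Let $c_j^*$ and $g_j^*$ be target functions in $L^b(\mu)$. The targets are {\it approached} by a class of coordinate changes if $\|c_j^h-c_j^*\|\to0$ and $\|g_j^h-g_j^*\|\to0$ for all $j$, along some sequence of changes $h$ in that class. We use the same word for a partial list of targets. They are approached {\it invisibly} if, in addition, $h(x)-x$ and each of its time derivatives tend to zero uniformly along the sequence. The two observers then agree, as closely as we please, on the position, velocity, and acceleration of every trajectory at all times.

Consider three conditions:
\begin{itemize}
\item[(A)] $\langle c_j^*\rangle=\langle g_j^*\rangle=d_j\lambda_j$ for every $j$, and $c_1^*=g_1^*$.
\item[(B)] $g_1^*+\dots+g_r^*=\nabla\cdot F$.
\item[(C)] If $d_m=1$, then $c_m^*=c_m$, which is $(d/dt)\ln|F|$.
\end{itemize}

\begin{theorem}
The targets are approached invisibly by constant-volume coordinate changes if and only if {\rm (A)}, {\rm (B)}, and {\rm (C)} hold.
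\end{theorem}

\begin{theorem}
The targets are approached by general coordinate changes if and only if {\rm (A)} holds.
\end{theorem}

\begin{theorem}
Let $F$ be Hamiltonian in canonical coordinates.

{\rm (i)} Gram-Schmidt targets are approached invisibly by canonical coordinate changes if and only if $\langle g_j^*\rangle=d_j\lambda_j$ and $g_j^*+g_{r+1-j}^*=0$ for every $j$.

{\rm (ii)} Covariant targets $c_j^*$, $j\ne m$, are approached invisibly by canonical coordinate changes if and only if $\langle c_j^*\rangle=d_j\lambda_j$ for these $j$.
\end{theorem}

We assume no hyperbolicity, no simplicity of the spectrum, and no lower bound on the angles between covariant vectors. The measure may be smooth or fractal.

For the oscillator (\ref{osc}), take any such $\mu$ with $\lambda_1>0=\lambda_2>\lambda_3$. (The computations of Hoover and Hoover indicate one at $\epsilon=0.20$. We do not prove its existence.) Theorem 1 lets us choose $c_1=g_1$, $g_2$, and $c_3$ independently, apart from their averages, with $g_3=-\zeta-g_1-g_2$. The target $c_1^*\equiv\lambda_1$ makes the variance of the largest local exponent as small as we please. The target equal to $\lambda_1/\mu(A)$ on a set $A$, and to zero elsewhere, puts almost all of the instability in $A$. Any set of positive measure will do.

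\head{Why the exponents are so flexible.}
Suppose that we shear space in thin layers which move with the flow, in opposite senses in adjacent layers. The displacement is tiny because the layers are thin, yet a unit covariant vector $e$ becomes $e\pm Ke^{u}e'$, where $e'$ is another unit covariant vector and $u$ is a function of our choice. For large $K$ the new length is nearly $Ke^u$, for either sign. The constant $K$ drops out of the logarithmic derivative, and $\dot u$ is added to the local exponent.

Four lemmas make this precise. The first, a standard fact, says that adding terms $\dot u$ is enough.

\begin{lemma}
The functions $\dot u$, with $u$ smooth and compactly supported, are dense among the functions of mean zero in $L^b(\mu)$.
\end{lemma}

\pf{Proof}
It suffices to approximate a smooth $f$ of mean zero. Put $u=-\int_0^N(1-t/N)\,f\circ\phi^t\,dt$, cut off away from the support of $\mu$. Integration by parts gives $\dot u=f-N^{-1}\int_0^Nf\circ\phi^t\,dt$ on that support. The last term tends to zero in $L^b$ as $N\to\infty$, by the ergodic theorem.
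\done

Next we cover most of the motion by long thin tubes. Fix a flat open $(n-1)$-dimensional disc $\Sigma$, centered on the support of $\mu$, whose closure is transverse to $F$. The map $\Phi(t,z)=\phi^t(z)$ is a local diffeomorphism on $\R\times\Sigma$. By invariance there is a finite nonzero measure $\nu$ on $\Sigma$ such that $\Phi$ carries $dt\,d\nu$ to $\mu$ on any Borel set where it is one-to-one.

\begin{lemma}
Let $\Sigma_0\subset\Sigma\cap{\rm supp}\,\mu$ have $\nu(\Sigma_0)>0$, and let $0<\delta_1<1$. There are a set $\Sigma_1\subset\Sigma_0$, with first return time $\rho>12$, and a compact set $C\subset\Sigma_1$, on which $\rho$ and all the $E_j$ are continuous, with the following property.

Given any neighborhoods $O_y\subset\Sigma$ of the points $y\in C$, there are finitely many $y_\ell\in C$ and disjoint compact sets $C_\ell\subset C\cap O_{y_\ell}$ such that, with $\tau_\ell=\rho(y_\ell)-1$:

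{\rm (a)} The ``middles'' $\Phi([1,\tau_\ell-1]\times C_\ell)$ have total measure greater than $1-\delta_1$.

{\rm (b)} For any $\delta_2>0$ there are open sets $O_\ell$, with $C_\ell\subset O_\ell\subset O_{y_\ell}$, such that the ``tubes'' $\Phi([0,\tau_\ell]\times O_\ell)$ are embedded, disjoint, and contained in $U$, and the ``sheaths'' $\Phi([0,\tau_\ell]\times(O_\ell\setminus C_\ell))$ have total measure less than $\delta_2$.
\end{lemma}

\pf{Proof}
Put $N=12/\delta_1$. Almost every point is nonperiodic, so there is a nonperiodic point in the support of $\nu|_{\Sigma_0}$. Intersect $\Sigma_0$ with a small ball about it to get $\Sigma_1$ with $\nu(\Sigma_1)>0$ and $\rho>N$. By recurrence and ergodicity the disjoint segments $\{\phi^tz:0\le t<\rho(z)\}$, $z\in\Sigma_1$, fill a set of full measure. Hence $\int_{\Sigma_1}\rho\,d\nu=1$ and $\nu(\Sigma_1)<1/N$. Lusin's theorem gives $C$ with $\int_{\Sigma_1\setminus C}\rho\,d\nu<\delta_1/3$.

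Shrink each $O_y$ so that $|\rho-\rho(y)|<1$ on $C\cap O_y$. Take a finite subcover of $C$, make its pieces disjoint, and pass to compact subsets $C_\ell$, losing less than another $\delta_1/3$ of $\rho\,d\nu$. On $C_\ell$ we have $\tau_\ell<\rho<\tau_\ell+2$. The middle therefore omits less than four time units of each segment, at a total cost below $4/N=\delta_1/3$. This proves (a).

The local diffeomorphism $\Phi$ is one-to-one on the compact set $\bigcup_\ell[0,\tau_\ell]\times C_\ell$, and hence on a neighborhood of it. Outer regularity of $\nu$ now gives (b).
\done

On each tube we use two smooth cutoffs with values in $[0,1]$. The function $\chi(z)$ equals $1$ on $C_\ell$ and has compact support in $O_\ell$. For an interval $[0,\tau]$, the function $\beta(t)$ vanishes near both ends, equals $1$ on $[1,\tau-1]$, and has $|\beta'|\le2$.

The third lemma builds the layers.

\begin{lemma}
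On an open subset of $U$ let $\theta$ be smooth, with $\dot\theta=0$ and $\nabla\theta\ne0$. Let $Y$ be a smooth vector field with compact support in that subset and $Y\cdot\nabla\theta=0$. Let $w$ be a smooth periodic function of mean zero. For small $\kappa>0$ and any $\alpha$, put $\psi=\theta/\kappa+\alpha$. There is a constant-volume coordinate change $h$, equal to the identity off the support of $Y$, such that
$$
h(x)-x\qquad\hbox{and}\qquad Dh-\left[\,1+w(\psi)\,Y(\nabla\theta)^T\,\right]
$$
are $O(\kappa)$, and so is each of their time derivatives, uniformly in $x$ and $\alpha$. If $Y=fJ\nabla\theta$, where $J$ is the standard symplectic matrix and $f$ is a function, then $h$ can be taken canonical.
\end{lemma}

\pf{Proof}
Choose a periodic $S$ with $S''=w$, and put $e=\nabla\theta/|\nabla\theta|^2$. The field
$$
X^i=\sum_k\partial_k\left[\,\kappa^2S(\psi)\,(Y^ie^k-e^iY^k)\,\right]
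$$
has zero divergence, by antisymmetry. Since $e\cdot\nabla\theta=1$ and $Y\cdot\nabla\theta=0$,
\begin{equation}
X=\kappa S'(\psi)\,Y+\kappa^2S(\psi)\,Z\ ,
\label{X}
\end{equation}
where $Z$ is smooth and independent of $\kappa$ and $\alpha$. In the canonical case use instead the Hamiltonian field $X=J\nabla[\kappa^2S(\psi)f]$, which also has the form (\ref{X}). Let $h$ be the time-one map of $X$.

Along an integral curve of $X$ the phase $\psi$ changes at the rate $\kappa S(\psi)\,Z\cdot\nabla\theta$. Regard this equation and (\ref{X}) as a system for two independent variables, $x$ and the periodic variable $\psi$. The system has compact support and is smooth in $\kappa$, including at $\kappa=0$. Taylor expansion of its time-one map gives
$$
h(x)=x+\kappa S'(\psi)\,Y(x)+\kappa^2R(x,\psi,\kappa)\ ,\qquad \psi=\theta(x)/\kappa+\alpha\ ,
$$
with $R$ smooth and periodic in $\psi$. Consequently
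$$
Dh=1+w(\psi)\,Y(\nabla\theta)^T+\kappa\left[\,S'(\psi)\,DY+(\partial_\psi R)(\nabla\theta)^T+\kappa\,D_xR\,\right].
$$
Because $\dot\psi=0$ along the flow of $F$, time differentiation produces no factor $1/\kappa$.
\done

Call an index $j$ {\it free} unless $j=m$ and $d_m=1$. For a free $j$ there is a nonzero vector perpendicular both to $F$ and to every $E_k$ with $k\ne j$. The main step changes one rate while leaving a known list of others alone.

\begin{lemma}
Let $j\in I$ be free and let $i\notin I$. Call an index set $I'$ ``protected'' if $j\notin I'$ or $i\in I'$. Give $\Lambda_I$ any target in $L^b(\mu)$ with mean $\langle\Lambda_I\rangle$, and give each protected $\Lambda_{I'}$ itself as target. These targets are approached invisibly by constant-volume changes. If $F$ is Hamiltonian, $j\ne m$, and $i=r+1-j$, the changes can be taken canonical.
\end{lemma}

\pf{Proof}
By Lemma 1 we may take the target to be $\Lambda_I+\dot u$. We shall choose $K$, $\delta_1$, $\delta_2$, and $\kappa$, in that order.

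{\it Step 1: where to switch the shear on and off.}
Let $\Gamma(x)$ be the least distance from a unit vector of $E_i(x)$ to $E_I(x)$. It is positive and continuous along almost every trajectory. Fix $\Gamma_0>0$ so small that
$$
\Sigma_0=\{\,z\in\Sigma\cap{\rm supp}\,\mu\ :\ \Gamma(\phi^tz)\ge\Gamma_0\ \hbox{ for }|t|\le2\,\}
$$
has positive measure. Apply Lemma 2 to this set. Let $y\in C$ and $\tau=\rho(y)-1$. Both $y$ and its first return lie in $\Sigma_0$, so
\begin{equation}
\Gamma(\phi^ty)\ge\Gamma_0\qquad\hbox{for }t\in[0,1]\cup[\tau-1,\tau]\ .
\label{ends}
\end{equation}

{\it Step 2: the shear near one trajectory.}
Choose $\xi_0\ne0$ perpendicular to $F(y)$ and to all $E_k(y)$ with $k\ne j$. Choose $0\ne\eta_0\in E_i(y)$. In the coordinates $(t,z)$ put $\theta=\xi_0\cdot(z-y)$. Let $\eta$ be the vector field with constant components in these coordinates and with $\eta(y)=\eta_0$. Write $\xi=\nabla\theta$ for the Cartesian gradient. Then $\dot\theta=0$, $\xi(y)=\xi_0$, and $\eta\cdot\xi=\eta_0\cdot\xi_0=0$ everywhere. Along the trajectory of $y$,
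\begin{equation}
\eta=D\phi^t\,\eta_0\ ,\qquad \xi=(D\phi^t)^{-T}\xi_0\ .
\label{transport}
\end{equation}

In the Hamiltonian case take $\eta=J\xi$ instead. The tangent flow conserves $v\cdot Jv'$, so $JE_k$ is perpendicular to $E_{k'}$ unless $\lambda_k+\lambda_{k'}=0$. Thus $\lambda_{r+1-j}=-\lambda_j$, the two multiplicities agree, and $J\xi_0\in E_{r+1-j}=E_i$. Also $\eta\cdot\xi=0$, and (\ref{transport}) holds because $D\phi^t$ is symplectic.

The matrix $1+a\eta\xi^T$ has determinant one. It acts on a wedge product by
\begin{equation}
\omega\ \mapsto\ \omega+a\,\omega'\ ,\qquad \omega'=\eta\wedge\iota_\xi\omega\ ,
\label{wedge}
\end{equation}
where $\iota_\xi$ is contraction with $\xi$. Work along the trajectory of $y$. If $\omega$ represents a protected $E_{I'}$, then $\omega'=0$. Indeed $\iota_\xi\omega=0$ when $j\notin I'$, and $\omega'=(\xi\cdot\eta)\,\omega=0$ when $i\in I'$.

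Now let $\omega(t)$ represent $E_I$. Then $\omega'\ne0$, since $\xi$ does not annihilate $E_I$ and $\eta\notin E_I$. By (\ref{transport}), $\omega'(t)=D\phi^t\omega'(0)$. So the normalized products $\hat\omega=\omega/|\omega|$ and $\hat\omega'=\omega'/|\omega'|$ both have time derivatives bounded by $n\sup|DF|$. Their subspaces share $W=E_I\cap\xi^\perp$, which has codimension one in each. The sine of the angle between $\hat\omega$ and $\hat\omega'$ is therefore
\begin{equation}
{\rm dist}(\eta,E_I)\,/\,{\rm dist}(\eta,W)\ \ge\ \Gamma(\phi^ty)\ .
\label{angle}
\end{equation}

Define the amplitude and the shear by
$$
a(t)=K\beta(t)\,e^{u(\phi^ty)}\,\frac{|\omega(t)|}{|\omega'(t)|}\ ,\qquad
A_\sigma(t,z)=1+\sigma\,a(t)\,\eta\xi^T\quad(-1\le\sigma\le1)\ .
$$
For any subspace $E$ at $z$, represented by a wedge product $\Omega$, put
$$
\Delta(t,z,\sigma,E)=\frac{\partial}{\partial t}\ln\frac{|A_\sigma(t,z)\,D\phi^t(z)\,\Omega|}{|D\phi^t(z)\,\Omega|}\ .
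$$
This function is continuous in all its arguments. At $z=y$ it vanishes for every protected $E_{I'}(y)$. For $E_I(y)$, equation (\ref{wedge}) gives
\begin{equation}
\Delta(t,y,\pm1,E_I)=\frac{d}{dt}\ln\left|\,\hat\omega\pm K\beta e^u\hat\omega'\,\right| .
\label{Delta}
\end{equation}
Take $K\ge2\sup e^{-u}$. For $1\le t\le\tau-1$ the right side of (\ref{Delta}) equals
$\dot u+(d/dt)\ln|\hat\omega'\pm K^{-1}e^{-u}\hat\omega|$. The last length is at least $1/2$, and its square is
$1\pm2K^{-1}e^{-u}\,\hat\omega\cdot\hat\omega'+K^{-2}e^{-2u}$. Hence
\begin{equation}
|\Delta(t,y,\pm1,E_I)-\dot u|\le M_0/K\qquad(1\le t\le\tau-1)\ ,
\label{bulk}
\end{equation}
where $M_0$ depends only on $F$ and $u$. No angle enters this estimate.

On the two end intervals the length in (\ref{Delta}) is at least $\Gamma_0$, by (\ref{ends}) and (\ref{angle}). There
\begin{equation}
|\Delta(t,y,\pm1,E_I)|\le M_1\ ,
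\label{ramp}
\end{equation}
where $M_1$ depends only on $F$, $u$, $\Gamma_0$, and $K$. In particular $M_1$ does not depend on $y$ or $\delta_1$.

{\it Step 3: assembling the tubes.}
The spaces $E_k$ are continuous on $C$. So each $y\in C$ has a neighborhood $O_y$, with compact closure in $\Sigma$, such that replacing $y$ by $z\in C\cap O_y$ changes $\dot u(\phi^tz)$ and every $\Delta(t,z,\pm1,E_{I'}(z))$ by less than $\delta_1$ on $[0,\tau]$. In this comparison the fields built for $y$ are held fixed.

Lemma 2 now selects finitely many $y_\ell$. By compactness their functions $\Delta$ have a common bound $M_2$, valid for all $t\in[0,\tau_\ell]$, all $z\in O_{y_\ell}$, all $|\sigma|\le1$, and {\it all} subspaces $E$. This bound does not depend on $\delta_2$.

Choose the tubes of Lemma 2(b). Choose $w$ of mean zero, with $|w|\le1$, and with $|w|=1$ except on a fraction less than $\delta_2$ of its period. Apply Lemma 3 on the union of the open tubes, with $Y=a(t)\chi(z)\eta$ on each. The factor $\sigma=\chi(z)w(\psi)$ is constant along each trajectory in a tube. So (\ref{law}) and Lemma 3 give, for every $I'$,
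$$
(\Lambda^h_{I'}-\Lambda_{I'})(\phi^tz)=\Delta\big(t,z,\chi(z)w(\psi),E_{I'}(z)\big)+O(\kappa)
$$
in the tubes. Outside them the difference is zero.

Call a point of a tube {\it bad} if it lies in a sheath or has $|w(\psi)|\ne1$. The measure of the second set, averaged over $\alpha$, is less than $\delta_2$ by Fubini's theorem. For each $\kappa$ we can therefore choose $\alpha$ so that the bad points have measure less than $2\delta_2$.

{\it Step 4: the error.}
Put $M=\sup|\dot u|$ and take $\kappa$ so small that the $O(\kappa)$ term is below $\delta_1$. Consider the difference between a new rate and its target, for $I$ or for a protected set. At bad points it is at most $M_2+M+1$. At the other points of the middles it is at most $M_0/K+3\delta_1$, by (\ref{bulk}). The remaining points have measure less than $\delta_1$, and there it is at most $M_1+M+2$, by (\ref{ramp}). Its norm is thus at most
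$$
M_0/K+3\delta_1+(M_1+M+2)\,\delta_1^{1/b}+(M_2+M+1)\,(2\delta_2)^{1/b}\ .
$$
Choosing $K$, then $\delta_1$, then $\delta_2$ makes this as small as we please. Decreasing $\kappa$ further makes $h(x)-x$, with any given number of its time derivatives, uniformly small.
\done

After one coordinate change we may apply the lemmas again to the transformed flow and measure. Means and norms are unaffected by the relabeling. The time derivatives of $h_2\circ h_1-h_1$ along the old flow are those of $h_2(x)-x$ along the new one. Finitely many steps can therefore be composed, with errors that add, and invisibility is retained.

\medskip
\pf{Proof of Theorem 1}
Conditions (A) and (B) hold for the exponents in any constant-volume coordinates, and they pass to limits. If $d_m=1$, then $c_m^h=\dot h\cdot\ddot h/|\dot h|^2$. Along an invisible sequence this tends to $c_m$ wherever $F\ne0$. So (C) is necessary too.

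For sufficiency put $G_k^*=g_1^*+\dots+g_k^*$. We apply Lemma 4 in the following order. The last column lists the other quantities among the $G$'s and $c$'s which are not protected.
\begin{center}
\begin{tabular}{c|l|c|c|c}
Stage & \ Quantity brought to its target & $j$ & $i$ & \ Also disturbed\\
\hline
1 & \ $G_m$, if $m$ is not free and $1<m<r$ \ & \ $m-1$ \ & \ $m+1$ \ & \ $G_{m-1}$, $c_{m-1}$\\
2 & \ $G_k$, for each free $k<r$ & $k$ & $k+1$ & $c_k$\\
3 & \ $c_k$, for each free $k>1$ & $k$ & $1$ & none
\end{tabular}
\end{center}
No step disturbs a quantity set earlier. The quantities not listed are already correct. The sum $G_r=\nabla\cdot F$ equals its target by (B). If $m$ is not free, $c_m$ is protected throughout and meets its target by (C). Finally $c_1=G_1$ and $c_1^*=G_1^*$, so both are settled by Stage 2 if the index $1$ is free, and by (C) otherwise.
\done

\pf{Proof of Theorem 3}
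Here $r=2m-1$. With $V_k=E_1\oplus\dots\oplus E_k$, the orthogonality noted in Step 2 gives $V_{r-k}=(JV_k)^\perp$. Since ${\rm tr}\,DF=0$ and $J^T(DF)J=-(DF)^T$, the trace formula for $\Lambda_I$ gives $G_{r-k}=G_k$. This is the known local pairing.\cite{Posch} It holds in all canonical coordinates, so the stated conditions are necessary.

For (i), set $G_1,\dots,G_{m-1}$ in increasing order, using the canonical form of Lemma 4 with $j=k$ and $i=r+1-k$ for $G_k$. The earlier sums are protected. The remaining sums follow by pairing, which the targets also obey. For (ii), set each $c_j$ using $I=\{j\}$ and $i=r+1-j$. Every other $c_k$ is protected.
\done

\pf{Proof of Theorem 2}
Necessity is clear. For sufficiency we remove (C) and then (B). Both constructions use the tubes of Lemma 2, with $\Sigma_0=\Sigma\cap{\rm supp}\,\mu$ and $O_y=\Sigma$.

{\it Changing the speed.}
Suppose $d_m=1$. By Lemma 1 it suffices to add $\dot u$ to $c_m$. In each tube put $v(t,z)=|F(\phi^tz)|$ and
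$$
H(t,z)=\beta(t)\,[\,\chi(z)\,u(\phi^tz)+\gamma(z)\,]\ ,
$$
where $\gamma(z)$ is determined by $\int_0^{\tau_\ell}ve^H\,dt=\int_0^{\tau_\ell}v\,dt$. The left side has positive derivative in $\gamma$, and the equation has a solution with $|\gamma|\le\sup|u|$. So $\gamma$ is unique and smooth, and it vanishes where $\chi$ does. Define $\tilde t(t,z)$ by
$$
\int_0^{\tilde t}v\,dt'=\int_0^tve^H\,dt'\ .
$$
The map $h:(t,z)\mapsto(\tilde t,z)$ slides points along their trajectories. It is a diffeomorphism, equal to the identity near the boundary of the tube, and $|Dh\,F|=ve^H$. Thus $c_m^h-c_m=\partial_tH$. This equals $\dot u$ on the middles and is bounded everywhere by $4\sup|u|+\sup|\dot u|$. Letting $\delta_1\to0$ gives the required convergence.

{\it Changing the divergence.}
We next add $\dot u$ to $G_r$, for another arbitrary $u$, while keeping the speed. Let $w$ now be a smooth periodic function with $0\le w\le1$ which vanishes on an interval and equals $1$ outside a fraction $\delta_0$ of its period. With a bar denoting the average over a period, put
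$$
P(H,\psi)=e^{Hw(\psi)}\Big/\,\overline{e^{Hw}}\ ,\qquad
Q(H,\psi)=\int_0^\psi[\,P(H,\psi')-1\,]\,d\psi'\ .
$$
Then $Q$ is periodic in $\psi$ and $Q(0,\psi)=0$. Also
$$
\partial_H\ln P=w(\psi)-w_H\ ,\qquad w_H=\overline{we^{Hw}}\Big/\,\overline{e^{Hw}}\in[0,1]\ .
$$
Because $w$ vanishes on an interval, $w_H\to0$ as $H\to-\infty$.

In each tube take $H=\chi(z)\beta(t)(u-K)$ and $\psi=z_1/\kappa+\alpha$, where $z_1$ is the first coordinate on $\Sigma$. Let $h$ replace $z_1$ by $z_1+\kappa Q(H,\psi)$, keeping $t$ and the other coordinates. Its Jacobian in these coordinates is $P+O(\kappa)$. For small $\kappa$ it is therefore a diffeomorphism, equal to the identity near the boundary of the tube. Returning to Cartesian coordinates multiplies the Jacobian by $1+O(\kappa)$. As $\psi$ does not depend on $t$, these estimates may be differentiated in time, and (\ref{law}) gives
$$
G_r^h-G_r=[\,w(\psi)-w_H\,]\,\partial_tH+O(\kappa)\ .
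$$
Compare the leading term with $\dot u$. On the middles, where $w(\psi)=1$, the difference is at most $w_{u-K}\sup|\dot u|$. On the rest of the middles it is at most $2\sup|\dot u|$, and this set has measure at most $\delta_0$ for a suitable $\alpha$. Off the middles it is at most $2(K+\sup|u|+\sup|\dot u|)$, on a set of measure less than $\delta_1$. Choosing $\delta_0$, $K$, $\delta_1$, and $\kappa$ in that order makes the error small in $L^b$. Moreover $h(x)-x$ and its time derivatives are $O(\kappa)$, and $|F|$ is bounded below where $h$ differs from the identity. So when $d_m=1$ the exponent $c_m$ changes only by $O(\kappa)$.

{\it Completion.}
After these two steps, (B) and (C) hold for the transformed flow up to small errors of mean zero. If $d_m=1$, absorb the error in (C) into $c_m^*$, and also into $g_1^*$ when $m=1$. Then absorb the error in (B) into $g_r^*$, and also into $c_1^*$ when $r=1$. The slightly modified targets satisfy (A), (B), and (C), so Theorem 1 finishes the proof.
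\done

\head{Limit cycles.}
Hoover and Hoover's Figure 3 compares the largest local exponents on a limit cycle, where that exponent is $(d/dt)\ln|F|$. Closed orbits were excluded above, but for this exponent they allow an exact statement.

\begin{theorem}
Let $x(t)$ be a nonconstant periodic trajectory, and let $U$ be a neighborhood of it. Let $f(t)$ be any smooth function with the same period and mean zero. There is a constant-volume coordinate change which maps the cycle onto itself and has $(d/dt)\ln|Dh\,F|=f(t)$ along it.
\end{theorem}

\pf{Proof}
Let $\tilde x(t)$ traverse the same curve, in the same direction and with the same period, at a speed proportional to $\exp\int_0^tf$. The map $x(t)\mapsto\tilde x(t)$ is an orientation-preserving diffeomorphism of a circle. It is therefore the time-one map of a nonautonomous tangent field $v_\sigma F$, $0\le\sigma\le1$.

A closed embedded curve in $\R^n$ has a trivial normal bundle. So near the curve there is a function $\theta$ which vanishes on it and has $\nabla\theta\ne0$. Extend $v_\sigma$ smoothly, with compact support near the curve, and put $e=\nabla\theta/|\nabla\theta|^2$. The field
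$$
X_\sigma^i=\sum_k\partial_k\left[\,\theta\,v_\sigma\,(F^ie^k-e^iF^k)\,\right]
$$
has zero divergence. On the curve $\theta=0$ and $F\cdot\nabla\theta=0$, so there $X_\sigma=v_\sigma F$. Its time-one map satisfies $h(x(t))=\tilde x(t)$, and $|Dh\,F|$ is the speed of $\tilde x$.
\done

\section{Conclusion}

Local exponents can be given almost any form by the choice of coordinates. Suppose that some quantity depends continuously on them in the $L^b$ norm, as do their moments up to order $b$ and, for $b\ge2$, their correlations at a fixed time lag. If that quantity is the same in all coordinates, Theorem 2 shows that it equals its value for the constant functions $d_j\lambda_j$. It then tells us nothing about the local exponents beyond their averages. Averaging along the flow does not increase the norm, so the same coordinates also prescribe the finite-time exponents, for all window lengths at once. The long-time diffusion coefficients of Kuptsov and Politi\cite{KP} remain invariant. They are not continuous in this norm.

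The restriction $b<\infty$ cannot be dropped, and approximation cannot in general be replaced by equality. Let the support of $\mu$ be a hyperbolic set of a three-dimensional flow, containing a closed orbit whose positive exponent $\lambda'$ differs from $\lambda_1$. Then $c_1^h$ is continuous on the support and has average $\lambda'$ on that orbit. So the essential supremum of $|c_1^h-\lambda_1|$ is at least $|\lambda'-\lambda_1|$ for every $h$. This is the familiar periodic-orbit obstruction of Liv\v sic.\cite{Liv}

Our coordinates are smooth but finely corrugated, and we give no bounds on their derivatives across the flow. We also leave one case undecided: whether, for aperiodic motion with $d_m=1$, condition (C) can be dropped for constant-volume changes that are not invisible. For the Gram-Schmidt exponents of a chaotic flow this case does not matter. There $m>1$, and the averages and the sum rule (B) are the only restrictions under constant-volume changes.

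\section{Acknowledgments}

The question comes from the paper of Hoover and Hoover.\cite{HH} Changing lengths by fine corrugations is Nash's idea,\cite{Nash} and volume-preserving layered shears are a standard tool of convex integration.\cite{MS} Lemma 2 is a version of the Kakutani--Rokhlin tower. Its use to localize smooth constructions follows Bochi.\cite{Bochi02}

\end{document}
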